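\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tchar}{char}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\newtheoremstyle{scthm}{}{}{\itshape}{}{\scshape}{.}{ }{}
\newtheoremstyle{scdef}{}{}{}{}{\scshape}{.}{ }{}
\theoremstyle{scthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
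\theoremstyle{scdef}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sections of line bundles on Richardson varieties]{On sections of line bundles on Richardson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sections of every nef line bundle on a Richardson variety in $G/P$, whether or not the bundle extends to $G/P$. Each such bundle is filtered by structure sheaves of Richardson subvarieties, indexed by Lakshmibai--Seshadri paths that are defined using degrees on curves. Consequently, multiplication of sections of nef line bundles is surjective on every projected Richardson variety, and every ample line bundle on a Richardson variety has a Koszul section ring. The results hold in all Lie types and all characteristics. The proofs use fractional divisors on Schubert varieties and Frobenius splitting.
\end{abstract}

\maketitle

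Every line bundle on a Schubert variety comes from the ambient flag variety $G/P$ \cite{mathieu}, so its sections can be studied through representations of $G$. The resulting theory is very complete. The sections of a nef line bundle have a basis indexed by Lakshmibai--Seshadri paths \cite{littelmann}, multiplication of sections is surjective \cite{rr,bk}, and the section ring of an ample line bundle is Koszul \cite{im,bez}.

A Richardson variety usually has more line bundles. For example, the Bruhat interval $[1324,4231]$ defines a smooth fourfold of Picard number four inside $SL_4/B$, which has Picard number three. Standard monomial theory describes the sections of the bundles that are restricted from $G/P$ \cite{bl,ll}, but the remaining bundles have no representation of $G$ attached to them. We show here that the three statements above hold for all of them. The only input is the Bruhat interval, with each covering relation labeled by the degree of the bundle on the corresponding curve.

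Our starting point is the recent work of Buch \cite{buch} and of Anderson and Payne \cite{ap}. Buch computed the Picard groups of cominuscule Richardson varieties, and gave a positive formula for the Hilbert polynomial of the minimal ample line bundle. Anderson and Payne proved that the Picard group of any projected Richardson variety is dual to its Chow group of curves, apart from finitely many characteristics, and conjectured that there are no exceptions. We pass from the group of line bundles to their sections and to the embeddings they define.

\medskip

We work over an algebraically closed field $\kk$, with the notation of \cite{ap}. Thus $T\subset B\subset P\subset G$ are a maximal torus, a Borel subgroup and a parabolic subgroup of a connected reductive group, and $W^P$ is the set of minimal coset representatives in the Weyl group $W$. For $u\leq v$ in $W^P$, the {\it Richardson variety} $X_u^v$ is the intersection of $X_u=\overline{B^-uP/P}$ and $X^v=\overline{BvP/P}$. Intervals $[u,v]$ are taken in $W^P$. A {\it projected Richardson variety} $\Pi\subseteq G/P$ is the image of a Richardson variety in $G/B$; these include the Richardson varieties in $G/P$.

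Each covering relation $y\lessdot z$ in $[u,v]$ gives a {\it Richardson curve} $X_y^z\subseteq X_u^v$. We say that a class $\xi\in\Pic(X_u^v)_\Q$ is {\it integral on $[y,z]$} if it has integer degree on each of the Richardson curves in some maximal chain from $y$ to $z$. Suppose $\xi$ has positive degree on all Richardson curves. A {\it $\xi$-path} is a sequence
\[
 \pi=(v=z_0>z_1>\cdots>z_r\geq u\,;\ 1\geq t_1>\cdots>t_r>0),\qquad r\geq 0,
\]
with $t_i\in\Q$, such that $t_i\xi$ is integral on $[z_i,z_{i-1}]$ for each $i$. Its {\it endpoint} is $e(\pi)=z_r$. There are finitely many $\xi$-paths. When $\xi$ is an ample line bundle restricted from $G/P$, they are the usual Lakshmibai--Seshadri paths.

Now let $\cL$ be a line bundle with nonnegative degree on each Richardson curve. Choose an ample line bundle $\cA$ and a rational number $\epsilon\geq0$ so that, on each Richardson curve, $\epsilon\cA$ has degree less than $1$ and $\xi=\cL+\epsilon\cA$ has positive degree. If $\cL$ is ample, take $\epsilon=0$. By a {\it path for $\cL$} we mean a $\xi$-path.

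\begin{theorem}\label{t.filtration}
Let $\cL$ be a line bundle on $X_u^v\subseteq G/P$ whose degree on each Richardson curve is nonnegative. Then the paths for $\cL$ can be ordered as $\pi_1,\ldots,\pi_n$ so that there is a filtration by coherent subsheaves
\[
 0=\cL_0\subset\cL_1\subset\cdots\subset\cL_n=\cL
 \qquad\text{with}\qquad
 \cL_i/\cL_{i-1}\cong\cO_{X_u^{e(\pi_i)}}.
\]
\end{theorem}

For line bundles on $G/B$, the corresponding identity in $K$-theory is the Pieri--Chevalley formula of Pittie and Ram \cite{pr}. Filtrations realizing it were obtained from representation theory by Mathieu \cite{mathieu2} and by Littelmann and Seshadri \cite{ls}. Theorem~\ref{t.filtration} has the following consequences for projective embeddings.

\begin{theorem}\label{t.mult}
Let $\cL$ and $\cM$ be nef line bundles on a projected Richardson variety $\Pi$. Then $\cL$ is globally generated, $H^i(\Pi,\cL)=0$ for $i>0$, and
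\[
 H^0(\Pi,\cL)\otimes H^0(\Pi,\cM)\longrightarrow H^0(\Pi,\cL\otimes\cM)
\]
is surjective. In particular, every ample line bundle on $\Pi$ is very ample and gives a projectively normal embedding.
\end{theorem}

\begin{theorem}\label{t.koszul}
For every ample line bundle $\cL$ on a Richardson variety $X_u^v\subseteq G/P$, the ring $\bigoplus_{m\geq0}H^0(X_u^v,\cL^{\otimes m})$ is Koszul. In the embedding given by $\cL$, the ideal of $X_u^v$ is generated by quadrics, and each Richardson subvariety is cut out of $X_u^v$ by linear forms.
\end{theorem}

Theorem~\ref{t.koszul} cannot be extended to all projected Richardson varieties; see Remark~\ref{r.cubic}.

\medskip

The filtration also computes characters and Hilbert polynomials. Choose $T$-linearizations of $\cL$ and $\cA$, write $\mu_\cL(z)$ for the weight of the fiber of $\cL$ at the fixed point $z$, and put $\mu_\xi=\mu_\cL+\epsilon\mu_\cA$. The {\it weight} of a path is
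\[
 \wt(\pi)=\mu_\cL(v)+\sum_{i=1}^r t_i\bigl(\mu_\xi(z_i)-\mu_\xi(z_{i-1})\bigr).
\]
Call a sequence of paths {\it standard} if the first is a path on $X_u^v$, and each later one is a path on $X_u^z$, where $z$ is the endpoint of its predecessor.

\begin{corollary}\label{c.character}
Let $\cL$ be a nef line bundle on $X_u^v$. The character of $H^0(X_u^v,\cL)$ is $\sum_\pi e^{\wt(\pi)}$, summed over the paths for $\cL$. For all $m\geq0$,
\[
 \dim H^0(X_u^v,\cL^{\otimes m})=\sum_{j\geq0}c_j\binom{m}{j},
\]
where $c_j$ counts standard sequences of $j$ paths, each with $r>0$.
\end{corollary}

Sections on a projected Richardson variety can be computed on a Richardson variety mapping birationally onto it. So Buch's positivity in the binomial basis holds for every nef line bundle on every projected Richardson variety.

\medskip

The proof of Theorem~\ref{t.filtration} has three steps. We first extend $\cL$ to the union of the Schubert cells indexed by $[u,v]$, where it is given by a $B$-stable divisor $D$. We then find where a fractional multiple $tD$ is Cartier. This requires the Anderson--Payne duality in every characteristic, so we include a short proof of their conjecture (Proposition~\ref{p.degree}). Finally, we let $t$ decrease from $1$ to $0$, and use Frobenius splitting to identify the jumps of $\cO(\lfloor tD\rfloor)$.

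Filtration by fractional orders of vanishing is the idea behind Knutson's balanced normal cones \cite{knutson}. The interpretation of Lakshmibai--Seshadri paths as successive vanishing orders is developed in the theory of Seshadri stratifications of Chiriv\`i, Fang and Littelmann \cite{cfl}. In our setting, such considerations bound the space of sections from above. The main work is to show that the bound is attained, with no character formula known in advance.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extending line bundles along Schubert cells}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the following standard facts, which hold in any characteristic; see \cite{bk,bl,kls}. Schubert varieties are normal. For $u\leq v$, the scheme $X_u\cap X^v$ is reduced, irreducible and normal, of dimension $\ell(v)-\ell(u)$, and its structure sheaf has no higher cohomology. Each projected Richardson variety $\Pi$ is normal, and is the birational image of a Richardson variety $R\subseteq G/B$ such that the derived pushforward of $\cO_R$ is $\cO_\Pi$. In positive characteristic, $G/P$ has a Frobenius splitting compatible with all Schubert varieties $X^z$.

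Fix $u\leq v$, and define
\[
 \Omega=\Omega_u^v:=\bigcup_{u\leq z\leq v}BzP/P.
\]
This is a $B$-stable open subset of $X^v$, and it contains $X_u^v$. For $z\in[u,v]$, we abbreviate $\Omega^z=\Omega_u^z=\Omega\cap X^z$. The complement of the cell $BzP/P$ in $\Omega^z$ is the reduced divisor $\partial\Omega^z$, whose components are the $\Omega^y$ with $u\leq y\lessdot z$. Let $U$ be the unipotent radical of $B$.

The next lemma is a form of the transversality argument used by Brion \cite{brion}.

\begin{lemma}\label{l.flat}
Restriction from $\Omega$ to $X_u^v$ is exact and faithful on $U$-equivariant coherent sheaves, and it takes $\cO_{\Omega^z}$ to $\cO_{X_u^z}$. A divisor $\sum_{u\leq y\lessdot v}d_y\,\Omega^y$ is Cartier on $\Omega$ if and only if $\sum d_yX_u^y$ is Cartier on $X_u^v$.
\end{lemma}

\begin{proof}
The action map $G\times^{B^-}X_u\to G/P$ is $G$-equivariant with homogeneous target, so it is flat. It contains $U\times X_u$ as an open subset. By base change, the action map
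\[
 a\colon U\times X_u^v\longrightarrow\Omega
\]
is flat, and it is surjective because $X_u^v$ meets each cell of $\Omega$. For an equivariant sheaf $\cF$, the pullback $a^*\cF$ is naturally isomorphic to the pullback of $\cF|_{X_u^v}$ under the second projection. This gives exactness and faithfulness.

The scheme $a^{-1}(\Omega^z)$ is $U\times X_u^z$, which is reduced. Flat pullback preserves reflexive sheaves, so $a^*\cO(\sum d_y\Omega^y)=\cO(\sum d_y\,U\times X_u^y)$. The last assertion follows, since invertibility can be checked after a faithfully flat pullback.
\end{proof}

For $\xi\in\Pic(X_u^v)_\Q$ and $z\in[u,v]$, define a $\Q$-divisor on $\Omega^z$ by
\[
 D_z(\xi)=\sum_{u\leq y\lessdot z}\deg(\xi|_{X_y^z})\,\Omega^y.
\]
The cell $BzP/P$ is an affine space, so a line bundle on $\Omega$ has a generator $p_z$ over this cell, unique up to a scalar. We regard $p_z$ as a rational section on $\Omega^z$.

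\begin{proposition}\label{p.extend}
Restriction $\Pic(\Omega)\to\Pic(X_u^v)$ is an isomorphism, with inverse $\cL\mapsto\cO_\Omega(D_v(\cL))$. For each $z\in[u,v]$, the section $p_z$ of $\cL$ has divisor $D_z(\cL)$ on $\Omega^z$.
\end{proposition}

\begin{proof}
Let $\cL$ be a line bundle on $\Omega$, and let $u\leq y\lessdot z$. By normality, $\Omega^z$ is smooth along the cell of $y$. The curve $X_y^z$ meets $\partial\Omega^z$ only at the point $y$, where it is transverse to $\Omega^y$, because $X_y\cap X^y$ is reduced. So the order of $p_z$ along $\Omega^y$ is the degree of $\cL$ on this curve. This proves the formula for $\divi(p_z)$. Taking $z=v$ gives $\cL\cong\cO(D_v(\cL))$, so restriction is injective.

Now let $\cL$ be a line bundle on $X_u^v$. It admits a $T$-linearization, since $X_u^v$ is normal. The open subset $X_u^v\cap BvP/P$ is affine, and a one-parameter subgroup of $T$ contracts it to $v$. By the graded Nakayama lemma, $\cL$ is trivial there. Hence $\cL\cong\cO(\sum d_yX_u^y)$ for some integers $d_y$, and Lemma~\ref{l.flat} shows that $\cO(\sum d_y\Omega^y)$ is a line bundle extending $\cL$.
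\end{proof}

From now on, we use the same letter for a line bundle on $X_u^v$ and its extension to $\Omega$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The degree map and integrality}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we determine the locus where $D_v(\xi)$ is a Cartier divisor. We need two results from \cite{ap}. Every projected Richardson variety $\Pi$ has a $T$-equivariant resolution $f\colon Z\to\Pi$, where $Z$ is smooth and projective with finitely many fixed points \cite[\S2]{ap}. For such a variety $Z$, the degree map $\Pic(Z)\to A_1(Z)^\vee=\Hom(A_1(Z),\Z)$ is an isomorphism \cite[Lemma~6]{ap}.

\begin{proposition}\label{p.degree}
For every projected Richardson variety $\Pi$, in every characteristic, the degree map $\Pic(\Pi)\to A_1(\Pi)^\vee$ is an isomorphism. Moreover, every line bundle on $\Pi_{\overline\Q}$ is defined over $\Z$.
\end{proposition}

\begin{proof}
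Injectivity is \cite[Theorem~1]{ap}. Given $\lambda\in A_1(\Pi)^\vee$, let $\cM$ be the line bundle on $Z$ with degrees $\lambda\circ f_*$, and choose a $T$-linearization. It is enough to show that $\cM$ is pulled back from $\Pi$, because every curve in $\Pi$ is dominated by a curve in $Z$.

The affine open sets $V_z=\Pi\cap zB^-P/P$, for $z\in\Pi^T$, cover $\Pi$. Since $f_*\cO_Z=\cO_\Pi$, we need only show that $\cM$ is trivial on each $f^{-1}(V_z)$. Choose a one-parameter subgroup $\chi$ that contracts $V_z$ to $z$, and is general enough that $Z^\chi=Z^T$. Let $C_0,C_1,\ldots$ be its Bia\l ynicki-Birula cells in $Z$, ordered so that each union $C_0\cup\cdots\cup C_j$ is open \cite{bb}. The set $V_z$ consists of all points of $\Pi$ that flow to $z$. So $f^{-1}(V_z)$ is the union of those cells whose fixed points lie in $f^{-1}(z)$, and it contains the dense cell $C_0$.

The fiber $f^{-1}(z)$ is connected and projective, so any two of its fixed points are joined by a chain of closures of $\chi$-orbits in the fiber. These curves have degree zero for $\cM$. Therefore $\chi$ acts on $\cM$ with the same weight at all fixed points of $f^{-1}(z)$.

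Let $s$ be a generator of $\cM$ on the affine space $C_0$. It is an eigenvector, with this same weight. Its divisor on $f^{-1}(V_z)$ is a combination of closures of cells of codimension one. Suppose this divisor is nonzero, and let $C_j$ be the first cell that appears, with coefficient $m\neq0$. Near the fixed point of $C_j$, the divisor equals $mC_j$. So the weight of $s$ and the weight of $\cM$ at that point differ by $m$ times the conormal weight of $C_j$. The conormal weight is nonzero, since the fixed point is isolated. This is a contradiction, so $s$ trivializes $\cM$ on $f^{-1}(V_z)$.

For the second statement, we use the model $\Pi_\Z$ of \cite[\S5]{ap}. It is flat over $\Z$ with geometrically integral normal fibers, hence normal. The $T$-stable curves are defined over $\Q$ and generate $A_1$ \cite{fmss}, so the Galois group acts trivially on $\Pic(\Pi_{\overline\Q})$. As $\Pi$ has a rational point, each line bundle descends to $\Q$. By the graded Nakayama lemma it is trivial on each $(V_z)_\Q$, so it is given by a Cartier divisor with local equations $g_z\in\Q(\Pi)^\times$. Multiply each $g_z$ by a rational number so that it has order zero along every closed fiber of $\Pi_\Z$. The ratios $g_z/g_{z'}$ are then units on $(V_z\cap V_{z'})_\Z$, by normality, and they define the required line bundle.
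\end{proof}

This proves \cite[Conjecture~4]{ap}. Next we check that integrality can be tested on a single chain. The generation of Chow groups by closed strata, which is the first step below, is due to Hlavinka \cite{hlavinka}; our argument for it follows \cite[Lemma~3.1]{ggzz}.

\begin{lemma}\label{l.chain}
The Richardson curves in any one maximal chain of $[u,v]$ generate $A_1(X_u^v)$.
\end{lemma}

\begin{proof}
First suppose $P=B$, and consider a stratum $R^\circ=B^-xB/B\cap BzB/B$ of $X_u^v$. As in Lemma~\ref{l.flat}, the product $U\times R^\circ$ is open in the preimage of $BzB/B$ under
\[
 G\times^{B^-}(B^-xB/B)\longrightarrow G/B.
\]
This preimage is an affine space: a subgroup of $U$ acts simply transitively on $BzB/B$, and the fiber is a translate of a Schubert cell. Hence $A_1(R^\circ)=0$ when $\dim R^\circ\geq2$. By excision, the Richardson curves generate $A_1(X_u^v)$.

Now let $[x,z]=\{x,a,b,z\}$ be an interval of length two. The surface $X_x^z$ is smooth at $b$, because $X_x$ and $X^z$ are smooth and transverse there. Its chart $V_b$ contracts to $b$, so $V_b\cong\A^2$. The only $T$-stable curves in $X_x^z$ are the four Richardson curves, so the complement of $V_b$ lies in $X_x^a\cup X_a^z$. These two curves therefore generate $A_1(X_x^z)$, and by symmetry so do $X_x^b$ and $X_b^z$. Any two maximal chains of $[u,v]$ are connected by changing one element at a time \cite{bw}. Thus all maximal chains generate the same subgroup, which must be all of $A_1(X_u^v)$.

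For general $P$, let $R\subseteq G/B$ be the Richardson variety indexed by the same elements $u,v\in W^P$. A maximal chain in $W^P$ from $u$ to $v$ is also maximal in $W$, and its curves in $R$ map isomorphically to its curves in $X_u^v$. So it suffices to see that $A_1(R)\to A_1(X_u^v)$ is surjective. The target is generated by $T$-stable curves \cite{fmss}. Each of these joins $zP$ to $s_\alpha zP$, for some $z\in[u,v]$ and some reflection $s_\alpha$ with $u\leq s_\alpha z<z$ in $W$. It is the isomorphic image of the $T$-stable curve joining $zB$ to $s_\alpha zB$, which lies in $R$.
\end{proof}

\begin{corollary}\label{c.cartier}
Let $\xi\in\Pic(X_u^v)_\Q$ and $y\in[u,v]$. Then $\xi$ is integral on $[y,v]$ if and only if $D_v(\xi)$ is an integral Cartier divisor near the generic point of $\Omega^y$. In this case it is Cartier on all of $\Omega_y^v$.
\end{corollary}

\begin{proof}
Suppose $\xi$ is integral on $[y,v]$. By Lemma~\ref{l.chain} and Proposition~\ref{p.degree}, some line bundle on $X_y^v$ has the same degrees as $\xi$. Proposition~\ref{p.extend}, applied to $[y,v]$, shows that $D_v(\xi)$ is Cartier on $\Omega_y^v$.

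Conversely, the locus where $D_v(\xi)$ is integral and Cartier is open and $B$-stable. If it meets the cell of $y$, it contains $\Omega_y^v$. Then $\cO(D_v(\xi))$ is a line bundle on $X_y^v$, and it has the same degrees as $\xi$ by Proposition~\ref{p.extend}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Filtering a fractional divisor}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $\xi\in\Pic(X_u^v)_\Q$ and $z\in[u,v]$, consider the following sheaves of rational functions on $\Omega^z$:
\[
 \cF_z(\xi)=\cO_{\Omega^z}\bigl(\lfloor D_z(\xi)\rfloor\bigr)
 \quad\text{and}\quad
 \cF^\circ_z(\xi)=\cO_{\Omega^z}\bigl(\lceil D_z(\xi)\rceil-\partial\Omega^z\bigr).
\]
A function $g$ lies in $\cF_z(\xi)$ when $\divi(g)+D_z(\xi)\geq0$. It lies in $\cF_z^\circ(\xi)$ when, in addition, this inequality is strict along each component of $\partial\Omega^z$.

\begin{proposition}\label{p.key}
The sheaf $\cF_v(\xi)$ has a $B$-stable filtration with one quotient for each $y\in[u,v]$ such that $\xi$ is integral on $[y,v]$. The quotient indexed by $y$ embeds $U$-equivariantly in $\cF_y^\circ(\xi)$. If $\tchar(\kk)>0$, these embeddings are isomorphisms.
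\end{proposition}

\begin{proof}
Choose $N>0$ so that $N\xi$ is a line bundle $\cL$. Write $D=D_v(\xi)$, and identify $\cL$ with $\cO_\Omega(ND)$. If $g$ is a local section of $\cF_v(m\xi)$, then $g^N$ is a regular section of $\cL^{\otimes m}$.

\smallskip
{\it Construction of the filtration.}
For a lower order ideal $\Lambda\subseteq[u,v]$, let $\Omega^\Lambda=\bigcup_{y\in\Lambda}\Omega^y$. For $m\geq0$, put
\[
 \cF^\Lambda_m=\{g\in\cF_v(m\xi) : \text{the section $g^N$ of $\cL^{\otimes m}$ vanishes on $\Omega^\Lambda$}\}.
\]
These are $B$-stable coherent subsheaves. Indeed, they are the graded pieces of the radical of the ideal generated by $\cI_{\Omega^\Lambda}$ in the algebra $\bigoplus_m\cF_v(m\xi)$.

Choose a linear extension of the order on $[u,v]$. As $\Lambda$ runs through its initial segments, the sheaves $\cF_1^\Lambda$ decrease from $\cF_v(\xi)$ to $0$. Consider one step, from $\Lambda$ to $\Lambda'=\Lambda\cup\{y\}$. Note that $\Omega^\Lambda\cap\Omega^y=\partial\Omega^y$ as sets.

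Suppose $g$ is a local section of $\cF_v(\xi)$ such that $g^N$ generates $\cL$ at the generic point of $\Omega^y$. Then $D=-\divi(g)$ near that point, so $\xi$ is integral on $[y,v]$ by Corollary~\ref{c.cartier}. In other words,
\begin{equation}\label{e.auto}
 \text{if $\xi$ is not integral on $[y,v]$, then $g^N|_{\Omega^y}=0$ for all $g\in\cF_v(\xi)$.}
\end{equation}
So the quotient $\cF_1^\Lambda/\cF_1^{\Lambda'}$ vanishes for such $y$.

From now on, assume $\xi$ is integral on $[y,v]$. Then $\cO(D)$ is a line bundle near the cell $ByP/P$. Let $\sigma$ be a generator of its restriction to the cell, scaled so that $\sigma^N=p_y$. It is unique up to a scalar, hence $U$-invariant. For a local section $g$ of $\cF_v(m\xi)$, define a rational function $\rho(g)$ on $\Omega^y$ by
\[
 g|_{ByP/P}=\rho(g)\,\sigma^m.
\]
The map $\rho$ is $\cO_\Omega$-linear, multiplicative and $U$-equivariant. The restriction of the section $g^N$ to $\Omega^y$ is $\rho(g)^Np_y^m$. By Proposition~\ref{p.extend}, if it is nonzero its divisor is
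\[
 N\bigl(\divi\rho(g)+mD_y(\xi)\bigr).
\]
This divisor is effective, and its support contains $\partial\Omega^y$ when $g\in\cF_m^\Lambda$. Thus $\rho$ maps $\cF_v(m\xi)$ to $\cF_y(m\xi)$, and it induces an embedding
\begin{equation}\label{e.embed}
 \cF_1^\Lambda/\cF_1^{\Lambda'}\hookrightarrow\cF_y^\circ(\xi).
\end{equation}

\smallskip
{\it High powers of a section lift.}
Let $V\subseteq\Omega$ be an affine open set that meets $\Omega^y$, and on which $\cL$ has a generator $s$. Let $h$ be a section of $\cF_y^\circ(\xi)$ over $V\cap\Omega^y$. We claim that
\begin{equation}\label{e.powers}
 h^m\in\rho\bigl(\cF_m^\Lambda(V)\bigr)\qquad\text{for all }m\gg0.
\end{equation}
Near a point of the cell $ByP/P$, the map $\rho\colon\cF_j^\Lambda\to\cF_y(j\xi)$ is the restriction of a line bundle to a closed subvariety, so it is surjective there. Its cokernel is therefore supported on $\partial\Omega^y$. Let $J$ be the ideal of $\partial\Omega^y$ in the coordinate ring of $V\cap\Omega^y$, and choose $n_0$ so that $J^{n_0}$ annihilates these cokernels over $V$ for $0\leq j<N$.

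The section $h^Np_y$ of $\cL|_{\Omega^y}$ vanishes on $\partial\Omega^y$, so $h^N=c\,\rho(s)$ for some $c\in J$. Write $m=nN+j$ with $0\leq j<N$. Then
\[
 h^m=\rho(s)^n\cdot c^nh^j.
\]
For $n\geq n_0$, the factor $c^nh^j$ lifts to $\cF_j^\Lambda(V)$, and multiplying the lift by $s^n$ proves \eqref{e.powers}.

\smallskip
{\it Extracting a root.}
Now suppose $\tchar(\kk)=p>0$. By \eqref{e.powers}, there are $q=p^e$ and $g\in\cF_q^\Lambda(V)$ with $\rho(g)=h^q$. Let $\varphi$ be the $e$th iterate of a Frobenius splitting of $X^v$ that is compatible with its Schubert subvarieties. It extends to an additive map on the function field, with $\varphi(1)=1$ and $\varphi(a^qb)=a\varphi(b)$. We show that $\varphi(g)$ lies in $\cF_1^\Lambda(V)$ and maps to $h$.

Let $x$ be a uniformizer along a component of $\partial\Omega$ that meets $V$, and let $d$ be the coefficient of this component in $D$. Compatibility gives $\varphi(x\cO)\subseteq x\cO$ in the local ring, and hence $\varphi(x^n\cO)\subseteq x^{\lceil n/q\rceil}\cO$ for all $n\in\Z$. Since $\ord(g)\geq-qd$, we get $\ord(\varphi(g))\geq-d$. Along all other prime divisors of $V$, both $g$ and $\varphi(g)$ are regular. So $\varphi(g)$ is a section of $\cF_v(\xi)$ over $V$.

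Next let $w\in\Lambda'$ be such that $\Omega^w$ meets $V$ and $\xi$ is integral on $[w,v]$. Choose a rational function $\gamma$ generating $\cO(D)$ at the generic point of $\Omega^w$. Then $g=\gamma^qg_0$ with $g_0$ regular at that point, and
\[
 \varphi(g)=\gamma\,\varphi(g_0).
\]
If $w\in\Lambda$, then $g_0$ vanishes on $\Omega^w$, and by compatibility so does $\varphi(g_0)$. Together with \eqref{e.auto}, which handles the other elements of $\Lambda$, this shows that $\varphi(g)\in\cF_1^\Lambda(V)$. If $w=y$, then $g_0$ restricts to $(h/\rho(\gamma))^q$ on $\Omega^y$. Since $\varphi$ induces a splitting of $\Omega^y$, the function $\varphi(g_0)$ restricts to $h/\rho(\gamma)$. Therefore $\rho(\varphi(g))=h$, and \eqref{e.embed} is surjective.
\end{proof}

\begin{remark}\label{r.extra}
We record two features of the construction. First, give each sheaf of rational functions its natural $T$-action. Then $\sigma$ has weight $\mu_\xi(y)-\mu_\xi(v)$, so \eqref{e.embed} is $T$-equivariant once its target is twisted by this character. Second, if $\xi$ is a line bundle $\cL$, we may take $N=1$, and then $\cF_1^\Lambda=\cI_{\Omega^\Lambda}\otimes\cL$. For any given $z$, the linear extension can be chosen to have $[u,z]$ as an initial segment. Then $\cI_{\Omega^z}\otimes\cL$ is a term of the filtration.
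\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We construct the filtration of Theorem~\ref{t.filtration} as the restriction of a $B$-stable filtration on $\Omega$, with quotients $\cO_{\Omega^{e(\pi)}}$. Positive characteristic is treated first, and characteristic zero follows by comparing Hilbert polynomials.

\begin{proof}[Proof of Theorem~\ref{t.filtration}]
Let $\xi=\cL+\epsilon\cA$ be the class that defines the paths for $\cL$. By the choice of $\epsilon$, we have $\lfloor D_v(\xi)\rfloor=D_v(\cL)$, so $\cF_v(\xi)=\cL$ on $\Omega$. Let
\[
 1=\tau_1>\tau_2>\cdots>\tau_k>\tau_{k+1}=0
\]
consist of $1$, $0$, and those $t\in(0,1)$ for which $t\xi$ has integer degree on some Richardson curve. If $d>0$ is the degree of $\xi$ on a Richardson curve, no integer lies strictly between $\tau_{j+1}d$ and $\tau_jd$. So $\lceil\tau_jd\rceil-1=\lfloor\tau_{j+1}d\rfloor$, and for every $z\in[u,v]$,
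\begin{equation}\label{e.step}
 \cF_z^\circ(\tau_j\xi)=\cF_z(\tau_{j+1}\xi).
\end{equation}
Also $\cF_z(0)=\cO_{\Omega^z}$.

Apply Proposition~\ref{p.key} to the interval $[u,z]$ and the class $\tau_j\xi$. By \eqref{e.step}, it filters $\cF_z(\tau_j\xi)$ with quotients that embed in the sheaves $\cF_y(\tau_{j+1}\xi)$, for those $y\leq z$ such that $\tau_j\xi$ is integral on $[y,z]$. Any $B$-stable subsheaf inherits such a filtration. Doing this for $j=1,\ldots,k$ in turn, we obtain a filtration of $\cL$ indexed by the sequences
\[
 v=y_0\geq y_1\geq\cdots\geq y_k\geq u
 \quad\text{with $\tau_j\xi$ integral on $[y_j,y_{j-1}]$}.
\]
Deleting repetitions identifies these sequences with the $\xi$-paths. The quotient $\mathcal Q_\pi$ indexed by $\pi$ comes with a $U$-equivariant embedding
\begin{equation}\label{e.final}
 \mathcal Q_\pi\hookrightarrow\cO_{\Omega^{e(\pi)}}.
\end{equation}
In positive characteristic, all of these are isomorphisms. Restricting to $X_u^v$ and using Lemma~\ref{l.flat} proves the theorem in that case.

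Now suppose $\tchar(\kk)=0$. The varieties $X_u^z$ have flat projective models over $\Z$ whose geometric fibers are the corresponding Richardson varieties \cite[\S5]{ap}. The bundles $\cL$ and $\cA$ are defined over a finitely generated subring of $\kk$, which we enlarge so that $\cA$ is relatively ample. Specialize to a geometric closed point of this subring. Degrees on Richardson curves are unchanged, hence so is the set of paths. Euler characteristics are also unchanged. So the theorem in positive characteristic gives the identity
\[
 \chi(X_u^v,\cL\otimes\cA^{\otimes m})=\sum_\pi\chi(X_u^{e(\pi)},\cA^{\otimes m})
\]
over $\kk$, for all $m$. It follows that the Hilbert polynomials of the cokernels of \eqref{e.final}, restricted to $X_u^v$, add up to zero. Each restricted cokernel therefore vanishes. By Lemma~\ref{l.flat}, each map \eqref{e.final} is an isomorphism, as required.
\end{proof}

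\begin{corollary}\label{c.restrict}
Let $\cL$ be a line bundle on $X_u^v$ with nonnegative degree on each Richardson curve. Then $\cL$ is globally generated and has no higher cohomology. For $u\leq x\leq z\leq v$, the restriction map $H^0(X_u^v,\cL)\to H^0(X_x^z,\cL)$ is surjective.
\end{corollary}

\begin{proof}
Each quotient in Theorem~\ref{t.filtration} has $H^0=\kk$ and no higher cohomology. So no $\cL_i$ has higher cohomology, and we can choose
\[
 s_i\in H^0(X_u^v,\cL_i)\quad\text{lifting}\quad 1\in H^0\bigl(X_u^{e(\pi_i)},\cO\bigr).
\]
The sections $s_1,\ldots,s_n$ generate $\cL$ and form a basis of $H^0(X_u^v,\cL)$.

Restrict the filtration on $\Omega$ to the open subset $\Omega_x^v$, and then to $X_x^v$. By Lemma~\ref{l.flat}, the result is a filtration whose $i$th quotient is the structure sheaf of $X_x^{e(\pi_i)}$ if $e(\pi_i)\geq x$, and is zero otherwise. So the $s_i$ with $e(\pi_i)\geq x$ restrict to a basis of $H^0(X_x^v,\cL)$. This proves surjectivity when only the lower endpoint changes. Translation by the longest element of $W$ exchanges the roles of the two endpoints, so restriction from $X_x^v$ to $X_x^z$ is surjective as well.
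\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.character}]
By Remark~\ref{r.extra}, a step from $z_{i-1}$ to $z_i$ at time $t_i$ twists the quotient by the character $t_i(\mu_\xi(z_i)-\mu_\xi(z_{i-1}))$. The identification of $\cL$ with $\cO(D_v(\cL))$ contributes $\mu_\cL(v)$. So the quotient indexed by $\pi$ is a structure sheaf twisted by $\wt(\pi)$, which gives the character formula.

Applying Theorem~\ref{t.filtration} $m$ times filters $\cL^{\otimes m}$ by structure sheaves of Richardson varieties, one for each standard sequence of $m$ paths. Such a sequence is obtained from a standard sequence of $j$ paths with $r>0$ by inserting $m-j$ paths with $r=0$, and there are $\binom mj$ ways to do this.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multiplication of sections and the Koszul property}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\cL$ and $\cM$ be nef line bundles on $X=X_u^v$, and keep the sections $s_i$ chosen above. The sheaves $\cL_i\otimes\cM$ filter $\cL\otimes\cM$, and the quotients are the restrictions of $\cM$ to the varieties $X_u^{e(\pi_i)}$. These have no higher cohomology, by Corollary~\ref{c.restrict}, so we have exact sequences
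\begin{equation}\label{e.ses}
 0\to H^0(X,\cL_{i-1}\otimes\cM)\to H^0(X,\cL_i\otimes\cM)\to H^0\bigl(X_u^{e(\pi_i)},\cM\bigr)\to0.
\end{equation}
For $b\in H^0(X,\cM)$, the last map sends $s_ib$ to the restriction of $b$. Restriction is surjective, again by Corollary~\ref{c.restrict}. Induction on $i$ now gives
\begin{equation}\label{e.span}
 H^0(X,\cL_i\otimes\cM)=\sum_{j\leq i}s_j\cdot H^0(X,\cM).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.mult}]
Choose a Richardson variety $R\subseteq G/B$ mapping birationally onto $\Pi$, so that the derived pushforward of $\cO_R$ is $\cO_\Pi$. Nef line bundles pull back to nef line bundles with the same cohomology. So it suffices to treat $R$, where the assertions follow from Corollary~\ref{c.restrict} and the case $i=n$ of \eqref{e.span}. If $\cL$ is ample, taking $\cM=\cL^{\otimes m}$ shows that its section ring is generated in degree one. Hence $\cL$ is very ample, and the embedding is projectively normal because $\Pi$ is normal.
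\end{proof}

For Theorem~\ref{t.koszul}, we use a criterion of Conca, Trung and Valla \cite[Proposition~1.2]{ctv}. Let $S$ be a graded $\kk$-algebra generated in degree one. A {\it Koszul filtration} is a family of ideals generated by linear forms, containing $0$ and $S_+$, with the following property: each nonzero member $I$ properly contains a member $I'$ such that $I/I'$ is cyclic and $(I':I)$ is also a member. If such a family exists, then $S$ is Koszul.

\begin{proof}[Proof of Theorem~\ref{t.koszul}]
Let $S=\bigoplus_{m\geq0}H^0(X,\cL^{\otimes m})$, which is generated in degree one by Theorem~\ref{t.mult}. Let $J_z\subset S$ be the ideal of $X_u^z$. Given a filtration as in Theorem~\ref{t.filtration}, put $I_i=(s_1,\ldots,s_i)$. Taking $\cM=\cL^{\otimes(m-1)}$ in \eqref{e.span} gives
\[
 I_i=\bigoplus_{m\geq1}H^0\bigl(X,\cL_i\otimes\cL^{\otimes(m-1)}\bigr).
\]
In particular $I_0=0$ and $I_n=S_+$. By \eqref{e.ses}, the cyclic module $I_i/I_{i-1}$ has annihilator $J_{e(\pi_i)}$.

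Consider the family of all the ideals $I_i$, for all such filtrations. Since $\cL$ is ample, we have $\xi=\cL$. By Remark~\ref{r.extra} and Lemma~\ref{l.flat}, for each $z\in[u,v]$ one of the filtrations has $\cI_{X_u^z}\otimes\cL$ as a term. So every $J_z$ belongs to the family. The family is therefore a Koszul filtration, and $S$ is Koszul, hence quadratic.

We have also shown that $J_z$ is generated by linear forms. By Corollary~\ref{c.restrict}, the quotient $S/J_z$ is the section ring of $\cL$ on $X_u^z$. Exchanging the two endpoints as before, the ideal of $X_x^z$ in this ring is generated by linear forms, and the theorem follows.
\end{proof}

\begin{remark}\label{r.cubic}
Projected Richardson varieties can require equations of degree greater than two. Let $G/P$ be the Cayley plane, of type $E_6$. Let $w$ be the longest element of $W^P$, and let $i$ be the trivalent node of the Dynkin diagram. The Schubert variety $X^w\subseteq G/B$ maps birationally onto $G/P$. By the Chevalley formula, the Richardson divisor $X_{s_i}^w$ is linearly equivalent on $X^w$ to
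\[
 \sum_{ws_\beta\lessdot w}\langle\varpi_i,\beta^\vee\rangle\,X^{ws_\beta}.
\]
The projection contracts every term except the one in which $\beta$ is the highest root, and that term has coefficient $3$. So the image of $X_{s_i}^w$ is a projected Richardson variety cut out of $G/P$ by a section of $\cO(3)$. Its homogeneous coordinate ring is not quadratic.
\end{remark}

{\it AI disclosure.} This note, including its proofs, was produced by an AI system.

\end{document}
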